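\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lnk}{\mathrm{lnk}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lift}{\mathrm{Lift}}

\begin{document}

\title[Wilson Loops and Level Quantization via Flux Quantization]
{Wilson Loops on All 3-Manifolds and Level Quantization in All Dimensions via Flux Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sati and Schreiber showed that flux quantization in 2-Cohomotopy produces the framed Wilson loops of abelian Chern-Simons theory on $\R^3$, at any real level. We determine which such states extend to closed manifolds, assuming only multiplicativity and reflection positivity. For any simply connected flux quantization law $\A$ of finite type and any $d\geq 3$, a pure state on $\R^d$ is a character of $\pi_d\A$. We prove that it extends if and only if its values on the kernel of the rational Hurewicz map are roots of unity. Thus levels are quantized exactly for the fluxes with non-linear Gauss laws, including the C-field under ``Hypothesis H''. For $d=3$ there is a unique extension with least partition function on the 3-torus. We compute it on every closed spin 3-manifold and find abelian Chern-Simons theory with its Wilson loops. Every $K$-matrix occurs.
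\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and Introduction}

A coupling constant that is continuous on flat space may have to be discrete once the theory is required to exist on all closed manifolds. The Chern-Simons level is the standard example, and its quantization is usually read off from the Lagrangian \cite{DW90}. A construction that uses no Lagrangian needs another source for this constraint. It also has to determine the expectation values on manifolds other than flat space.

Sati and Schreiber \cite{SS25b}, building on \cite{SS24}, gave such a construction on $\R^3$. They quantize the flux of 5D Maxwell-Chern-Simons theory in 2-Cohomotopy, the cohomology theory classified by $S^2$. The topological observables are then framed links $L$, and the pure states assign to $L$ the renormalized Wilson loop value $\exp\big(\frac{\pi\ii}{K}\mathrm{wrth}(L)\big)$. Here $K$ is any non-zero real number, and the only closed 3-manifold covered is $S^3$.

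More is known in special cases. Representations of the flux monodromy of closed surfaces give Chern-Simons state spaces at rational braiding angles \cite{SS25a}, and the underlying Heisenberg groups have analogs for the targets $S^4$ and $S^8$ \cite{KSS26}. In the language of sigma models, $\pi/K$ is the angle of the Hopf term. Freed, Komargodski and Seiberg \cite{FKS18} showed that only the angles $0$ and $\pi$ give \emph{invertible} field theories. Chen and Tanizaki realized the rational angles by non-invertible theories \cite{CT23a}. They also proposed, for general targets, that all topological functionals are partition functions of fully extended topological field theories (TQFTs) \cite{CT23b}.

Two questions remain. For a general flux quantization law, exactly which states on flat space extend to closed manifolds? And what singles out Chern-Simons theory among the extensions? We answer the first question in all dimensions and the second in dimension three. We assume neither a Lagrangian, nor an extended TQFT, nor finite-dimensional state spaces. The outline is as follows (cf.\ Fig.\ \ref{Outline}).

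\begin{figure}[htb]
\caption{\label{Outline}From flat space to closed manifolds.}
\centering
\begin{tikzcd}[column sep=55pt]
\substack{\text{pure states}\\ \text{on }\R^d}
\ar[r,"\text{positivity}","\text{Thm.\ \ref{LevelTheorem}}"']
&
\substack{\text{quantized}\\ \text{levels}}
\ar[r,"{d=3,\ \text{least }Z(T^3)}","\text{Thm.\ \ref{WilsonTheorem}}"']
&
\substack{\text{Wilson loops on all}\\ \text{spin 3-manifolds}}
\end{tikzcd}
\end{figure}

\begin{itemize}
\item[\S\ref{Flat}] \textbf{Review:} States on flat space, and the traditional surgery formula.
\item[\S\ref{Global}] \textbf{Interlude:} The two axioms for a state on all closed manifolds.
\item[\S\ref{Three}] \textbf{First result:} In dimension three, every extension has $Z(T^3)$ at least the number of anyon types. Exactly one attains this bound, and it is abelian Chern-Simons theory (Thm.\ \ref{WilsonTheorem}).
\item[\S\ref{All}] \textbf{Second result:} In every dimension, a pure state extends exactly when it has finite order on the kernel of the rational Hurewicz map (Thm.\ \ref{LevelTheorem}).
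\end{itemize}

Several ingredients are due to others. The Gauss sums that we recover are those of \cite{MOO92,De99,BM05}, and working with a bounding 4-manifold follows \cite{Wk91}. The uniqueness proof uses Witten's surgery argument \cite{Wi89}. Its closest predecessors are \cite{GH14}, where the state spaces of all surfaces are prescribed to be theta functions, and the minimal abelian theories of \cite{HLS19}. The existence half of Thm.\ \ref{LevelTheorem} uses finite homotopy field theory \cite{DW90,Qu95} and is in the spirit of \cite{CT23b}.

The harder half of Thm.\ \ref{LevelTheorem} is the converse. It combines a determinant argument, as in \cite{AM88,Va88}, with a theorem of Galatius and Randal-Williams \cite{GRW17}. Stable diffeomorphism \cite{Kr99} was applied to TQFTs before in \cite{RSP22}. The obstacle here is that a state may vanish on the very manifolds that such arguments need, and our main technical step (Prop.\ \ref{NonVanishing}) removes it.

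\section{Wilson Loops on Flat Space}\label{Flat}

We recall the flat-space picture of \cite{SS25b}, in the generality needed below.

\subsection{Observables and Pure States}

Throughout, $d\geq 3$, and the flux quantization law $\A$ is a simply connected CW complex with finitely generated homotopy groups. A \emph{flux} on a manifold is a map to $\A$, and \emph{zero flux} is the constant map.

The topological observables on $\R^d$ form the group algebra
\[
\mathbb{C}\big[\pi_0\mathrm{Map}^\ast(\R^d\cup\{\infty\},\A)\big]=\mathbb{C}[\pi_d\A].
\]
Its \emph{pure states} are the characters $\omega:\pi_d\A\to\mathrm{U}(1)$. If $f$ is a flux on a connected oriented $d$-manifold and $\alpha\in\pi_d\A$, we write $f\#\alpha$ for the \emph{insertion} of $\alpha$ in a small ball.

\begin{definition}
Let $N_d:=\ker\big(\pi_d\A\to H_d(\A;\mathbb{Q})\big)$. A pure state is \emph{quantized} if its values on $N_d$ are roots of unity.
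\end{definition}

The degree-$d$ flux species are the degree-$d$ generators of the minimal Sullivan model of $\A$, and they are dual to $\pi_d\A\otimes\R$. The subgroup $N_d$ is the annihilator of those species that become closed after adding a polynomial in the lower fluxes. So, up to torsion, $N_d$ consists of the charges seen only by fluxes with non-linear Gauss laws.

\subsection{Flux Tubes and Braiding}

Let $d=3$ and $\Lambda:=\pi_2\A$. The Hopf map $\eta$ and the Whitehead product give
\[
q(\lambda):=\omega(\lambda\circ\eta),\qquad b(\lambda,\mu):=\omega([\lambda,\mu]).
\]
The form $b$ is symmetric and bimultiplicative, with $q(\lambda+\mu)=q(\lambda)q(\mu)b(\lambda,\mu)$ and $b(\lambda,\lambda)=q(\lambda)^2$. Let $R\subset\Lambda$ be the radical of $b$. We call
\[
G:=\Lambda/R
\]
the \emph{anyon group} of $\omega$.

The elements $\lambda\circ\eta$ generate the kernel of the integral Hurewicz map \cite{Wh50}, which has finite index in $N_3$. As $\Lambda$ is finitely generated, it follows that
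\begin{equation}\label{QuantizedIffFinite}
\omega\text{ is quantized}\quad\Longleftrightarrow\quad G\text{ is finite}.
\end{equation}

A \emph{labeled link} $L$ in a closed oriented 3-manifold $M$ is a framed oriented link whose components $L_a$ carry labels $\lambda_a\in\Lambda$. It defines a flux $f_L$, which is $\lambda_a$ on each normal disc of $L_a$ and zero elsewhere. For $M=S^3$, the classical computation of $\pi_3$ of a wedge of 2-spheres gives
\begin{equation}\label{FlatWilson}
\omega(f_L)=\prod_a q(\lambda_a)^{\lnk(L_a,L_a)}\prod_{a<c}b(\lambda_a,\lambda_c)^{\lnk(L_a,L_c)},
\end{equation}
where $\lnk(L_a,L_a)$ is the framing number. For $\A=S^2$, $q(1)=e^{\pi\ii/K}$ and all labels equal to $1$, this is the Wilson loop formula of \cite{SS25b}.

On a connected $M$, every flux is homotopic to some $f_L\#\alpha$. Indeed, its primary class in $H^2(M;\Lambda)\cong H_1(M)\otimes\Lambda$ is represented by a labeled link, and two fluxes with the same primary class differ by an insertion.

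\subsection{The Traditional Surgery Formula}

Every closed connected spin 3-manifold is the result $S^3_J$ of surgery on a link $J$ with even framings, with the spin structure induced from the trace \cite{Ka79}. We orient $J$, write $m$ for its number of components, and write $J_x$ for $J$ with labels $x=(x_1,\dots,x_m)$.

Let $K$ be a non-degenerate symmetric integer $r\times r$ matrix. Abelian Chern-Simons theory with this matrix assigns to a $\Z^r$-labeled link $L\subset S^3_J$ the Gauss sum
\begin{equation}\label{Traditional}
|\det K|^{-\frac{m+1}{2}}\sum_{x\in(\Z^r/K\Z^r)^m}\exp\Big(\pi\ii\sum_{a,c}\lnk(a,c)\,\lambda_a^{T}K^{-1}\lambda_c\Big),
\end{equation}
where $a,c$ run over the components of $L\cup J_x$ (cf.\ \cite{MOO92,De99,BM05,Ga26}). The usual normalization includes a further phase that depends only on the signatures of $K$ and $J$. It cancels from expectation values.

\section{Via Positivity to Closed Manifolds}\label{Global}

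Pure states on $\R^d$ are the positive multiplicative functionals on observables. We now ask for the same two properties on all closed manifolds.

\subsection{Global States}

Let $Y$ be a closed spin $(d-1)$-manifold with flux. A \emph{filling} of $Y$ is a compact spin manifold $X$ with flux whose boundary is $Y$. We write $\overline X$ for its mirror image. The double $\overline X\cup_Y X$ has the spin structure of $\partial(X\times[0,1])$, cf.\ \cite{FH21}.\footnote{Conventions for gluing two fillings can differ by the deck transformation of the spin structure on all of $Y$. This extends over every filling, so it does not affect the result.}

\begin{definition}
A \emph{global state} is a complex-valued function $Z(M,f)$ of closed spin $d$-manifolds with flux, invariant under spin diffeomorphism and homotopy of fluxes, with the following two properties.
\begin{itemize}
\item[\bf (M)] $Z(\varnothing)=1$, and $Z$ is multiplicative under disjoint union.
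\item[\bf (P)] For finitely many fillings $X_i$ of any $Y$, the matrix $Z(\overline{X_i}\cup_Y X_j)$ is Hermitian and positive semi-definite.
\end{itemize}
It \emph{extends} $\omega$ if $Z(S^d,\alpha)=\omega(\alpha)Z(S^d,0)\neq 0$ for all $\alpha\in\pi_d\A$.
\end{definition}

We omit $f$ from the notation when it is zero or understood. The case $Y=\varnothing$ of (P) gives $Z(\overline M)=\overline{Z(M)}$. A product of global states is a global state, by the Schur product theorem.

\subsection{The State Spaces}

Let $\Hs(Y)$ be the complex span of the fillings of $Y$, modulo the null space of the form $\langle X',X\rangle:=Z(\overline{X'}\cup_Y X)$ (cf.\ \cite{BHMV95}). Gluing on a bordism with flux gives a linear map between these spaces, and its mirror image gives the adjoint.

We shall use twice the following \emph{recurrence principle}, for an invertible endomorphism $\Phi$ of a finite-dimensional vector space, a vector $v$ and a linear form $\xi$:
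\begin{equation}\label{Recurrence}
\xi(v)\neq0\quad\Longrightarrow\quad \xi(\Phi^r v)\neq 0\ \text{ for infinitely many } r\geq 1.
\end{equation}
It holds because, by Cayley-Hamilton, the identity is a linear combination of arbitrarily high powers of $\Phi$.

Part (i) of the next lemma is a known trace inequality (cf.\ \cite{CDMW23,MW26}).

\begin{lemma}\label{Basic}
Let $Z$ be a global state.
\begin{enumerate}
\item[\bf (i)] $\dim\Hs(Y)\leq Z(Y\times S^1)$, where $S^1$ has its bounding spin structure. In particular $\Hs(Y)$ is finite-dimensional.
\item[\bf (ii)] If $Z$ extends $\omega$, then $Z(M,f\#\alpha)=\omega(\alpha)Z(M,f)$.
\item[\bf (iii)] Let $2\leq k\leq d-2$, and let $M$ be connected with $Z(M,f)\neq0$. Then $Z\big(M\# g(S^k\times S^{d-k}),f\big)\neq 0$ for infinitely many $g\geq1$. Here the new summands carry zero flux.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $e_1,\dots,e_r\in\Hs(Y)$ be orthonormal. By (M), the vectors $\overline{e_i}\sqcup e_i\in\Hs(\overline Y\sqcup Y)$ are orthonormal. Each has inner product $\langle e_i,e_i\rangle=1$ with the cylinder $Y\times[0,1]$, whose squared norm is $Z(Y\times S^1)$. Bessel's inequality gives $r\leq Z(Y\times S^1)$.

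(ii) In $\Hs(S^{d-1})$, the vector $(D^d,\alpha)-\omega(\alpha)(D^d,0)$ has squared norm
\[
2Z(S^d,0)-2\,\mathrm{Re}\big(\overline{\omega(\alpha)}Z(S^d,\alpha)\big)=0.
\]
Now pair it with the complement of a ball in $M$.

(iii) Attaching a trivial $k$-handle gives a linear map $h$ out of $\Hs(S^{d-1})$. A cancelling $(k+1)$-handle gives a left inverse, so $h^\dagger h$ is invertible. The operator $h^\dagger h$ is induced by the bordism $(S^{d-1}\times[0,1])\#(S^k\times S^{d-k})$. Apply \eqref{Recurrence} with $\Phi=h^\dagger h$, with $v$ the disc, and with $\xi$ given by the complement of a ball in $M$.
\end{proof}

\section{Deriving Wilson Loops on All 3-Manifolds}\label{Three}

In this section $d=3$. We first build a global state out of a quantized $\omega$, and then show that it is the unique smallest extension.

\subsection{Averaging over a Bounding 4-Manifold}

Assume that $G$ is finite. A function on a torsor over a finitely generated abelian group is \emph{periodic} if it is invariant under a subgroup of finite index. We write $\E$ for its mean.

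\subsubsection{The average}

Let $W$ be a compact simply connected spin 4-manifold whose boundary is connected or empty. Let $W^\circ$ be the complement of an open ball. For a flux $f$ on $\partial W$, let $\Ext(W,f)$ be the set of its extensions to $W^\circ$, up to homotopy relative to $\partial W$.

By duality, $H^j(W^\circ,\partial W;-)\cong\widetilde H_{4-j}(W;-)$, and for $j>0$ this vanishes unless $j=2$. So obstruction theory shows that $\Ext(W,f)$ is a torsor over
\[
H^2(W,\partial W;\Lambda)\cong H_2(W)\otimes\Lambda .
\]
An extension $F$ restricts on the boundary of the removed ball to a class $\partial F\in\pi_3\A$. If a flux is defined off two balls, we may merge the balls, and the two classes then add.

\begin{lemma}\label{Average}
The function $F\mapsto\omega(\partial F)$ is invariant under $H_2(W)\otimes R$, so we may define
\[
I(W,f):=|G|^{\chi(W)/2-1}\E_{F\in\Ext(W,f)}\omega(\partial F).
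\]
If $W$ is closed, then $I(W)=1$.
\end{lemma}
\begin{proof}
Let first $W$ be closed, with intersection matrix $Q$. Then $W^\circ$ is homotopy equivalent to a wedge of 2-spheres $\iota_i$, and the top cell is attached by $\sum_iQ_{ii}\,\iota_i\circ\eta+\sum_{i<j}Q_{ij}[\iota_i,\iota_j]$ \cite{Mi58}. Since $Q$ is even, a flux $x=(x_i)$ has
\[
\omega(\partial x)=\prod_i b(x_i,x_i)^{Q_{ii}/2}\prod_{i<j}b(x_i,x_j)^{Q_{ij}}.
\]
This depends only on the classes of the $x_i$ in $G$. Its mean depends only on the isomorphism class of the quadratic form $\frac12Q$ modulo $|G|$.

An even unimodular lattice has even rank $2r$, and over every $\Z_p$ it is isometric to a sum of $r$ hyperbolic planes \cite[Ch.\ 15]{CS99}. Each plane contributes $\E_{x,y\in G}b(x,y)=|G|^{-1}$. As $\chi(W)/2-1=r$, we get $I(W)=1$.

If $\partial W\neq\varnothing$, fix $F_0\in\Ext(W,f)$ and form the closed manifold $\overline W\cup W$. The flux $F_0\cup F$ on it depends affinely on $F$, and $\omega(\partial(F_0\cup F))=\overline{\omega(\partial F_0)}\,\omega(\partial F)$. So the invariance follows from the closed case.
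\end{proof}

Pushing an insertion into the removed ball shows that $I(W,f\#\alpha)=\omega(\alpha)I(W,f)$.

\subsubsection{The gluing law}

\begin{lemma}\label{Gluing}
Let $X$ be a connected filling of a surface $Y$, and let $W_0,W_1$ be as above with $\partial W_i=\overline X\cup_Y X_i$. Assume either that $Y\neq\varnothing$ and the $X_i$ are connected fillings with fluxes $f_i$, or that $Y=X_0=X_1=\varnothing$. Then $W:=\overline{W_0}\cup_X W_1$ satisfies
\[
I(W,f_0\cup f_1)=|G|^{1-\chi(X)/2}\E_{h}\ \overline{I(W_0,h\cup f_0)}\;I(W_1,h\cup f_1).
\]
Here $h$ runs over the fluxes on $X$ with the given boundary values, up to relative homotopy and insertions, and the averaged function is periodic.
\end{lemma}
\begin{proof}
Since $X$ is connected, $W$ is simply connected. The classes $h$ form a torsor over $H^2(X,Y;\Lambda)$. The averaged product is well defined, because an insertion in $h$ multiplies its two factors by inverse phases.

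As $H^3(W_i,\partial W_i;\Lambda)\cong H_1(W_i;\Lambda)=0$, there is an exact sequence
\[
\bigoplus_{i=0,1}H^2(W_i,\partial W_i;\Lambda)\longrightarrow H^2(W,\partial W;\Lambda)\longrightarrow H^2(X,Y;\Lambda)\longrightarrow 0 .
\]
Thus $\Ext(W,f_0\cup f_1)$ maps onto the set of classes $h$. The fiber over $h$ consists of the unions $F_0\cup F_1$ with $F_i\in\Ext(W_i,h\cup f_i)$, and it is an equivariant quotient of the product of these two torsors. On it we have
\[
\omega(\partial(F_0\cup F_1))=\overline{\omega(\partial F_0)}\,\omega(\partial F_1).
\]
Average first over the fibers, which gives a periodic function of $h$, and then over $h$. The prefactor follows from $\chi(W)=\chi(W_0)+\chi(W_1)-\chi(X)$.
\end{proof}

\subsubsection{The global state}

\begin{proposition}\label{Construction}
For connected $M=\partial W$, the number $Z_\omega(M,f):=I(W,f)$ does not depend on $W$. Extended multiplicatively, $Z_\omega$ is a global state that extends $\omega$, and
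\begin{equation}\label{Surgery}
Z_\omega(S^3_J,f_L)=|G|^{-\frac{m+1}{2}}\sum_{x\in G^m}\omega\big(f_{L\cup J_x}\big).
\end{equation}
Moreover $Z_\omega(T^3)=|G|$, where $T^3$ has zero flux and the product of the bounding spin structures.
\end{proposition}
\begin{proof}
\emph{Independence.} Let $W_0$ and $W_1$ both bound $M$. Lemma \ref{Average} and Lemma \ref{Gluing} with $Y=\varnothing$ give
\[
\E_f\overline{I(W_i,f)}\,I(W_j,f)=|G|^{-1}\qquad\text{for all } i,j\in\{0,1\}.
\]
So the non-negative periodic function $|I(W_0,f)-I(W_1,f)|^2$ has mean zero, and therefore vanishes.

\emph{The formula.} Let $W$ be the trace of the surgery, so that $\chi(W)=m+1$ and $W^\circ$ is $S^3\times[0,1]$ with $m$ handles $D^2\times D^2$ attached. For $x\in\Lambda^m$, take the flux $f_{L\cup J_x}$ on $S^3\times[0,1]$. On the $i$-th handle, take the projection to the cocore followed by $x_i$. These fluxes enumerate $\Ext(W,f_L)$, which gives \eqref{Surgery}.

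Taking $W=D^4$ gives $Z_\omega(S^3,\alpha)=|G|^{-1/2}\omega(\alpha)$. The 0-framed unknot gives $Z_\omega(S^1\times S^2)=1$, for both spin structures, since they are diffeomorphic. The 0-framed Borromean rings give $Z_\omega(T^3)=|G|$. Indeed, the spin structure they induce has Rokhlin invariant $0$, so it is not the Lie group structure, and the other seven are permuted transitively by $\mathrm{SL}_3(\Z)$.

\emph{Positivity.} The case $Y=\varnothing$ is clear, so let $Y\neq\varnothing$. Boundary connected sums of 4-manifolds show that
\[
Z_\omega(M\# M')=|G|^{1/2}Z_\omega(M)Z_\omega(M').
\]
Join two components of a filling by a tube with zero flux. In any closed manifold containing the filling, this either forms the connected sum of two components or adds a summand $S^1\times S^2$. In both cases $Z_\omega$ is multiplied by $|G|^{1/2}$. So it suffices to check (P) for connected fillings $X_1,\dots,X_r$.

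Put $X:=X_1$ and choose $W_i$ with $\partial W_i=\overline X\cup_YX_i$. Lemma \ref{Gluing} then exhibits $Z_\omega(\overline{X_i}\cup_YX_j)$ as a positive multiple of the Gram matrix of the functions $h\mapsto I(W_i,h\cup f_i)$.
\end{proof}

\subsection{Chern-Simons Theory as the Smallest Extension}

Extensions are never unique, since they can be multiplied by unitary TQFTs that ignore the flux. A single number selects one of them.

\begin{theorem}\label{WilsonTheorem}
Let $\omega$ be a pure state on $\R^3$, with anyon group $G$.
\begin{enumerate}
\item[\bf (i)] It extends to a global state if and only if $G$ is finite.
\item[\bf (ii)] Every extension satisfies $Z(T^3)\geq|G|$.
\item[\bf (iii)] If $G$ is finite, equality holds for exactly one extension, namely $Z_\omega$. Its Wilson loops on every closed connected spin 3-manifold are given by \eqref{Surgery} and \eqref{FlatWilson}.
\end{enumerate}
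\end{theorem}
\begin{proof}
By Prop.\ \ref{Construction}, it remains to prove the bound and the uniqueness. Let $Z$ extend $\omega$. Put $s:=Z(S^3)>0$ and $t:=Z(S^2\times S^1)$.

Give $T^2=S^1\times S^1$ zero flux and the bounding spin structure on both circles. Let $v_\lambda\in\Hs(T^2)$ be the filling $D^2\times S^1$ with a flux tube $\lambda$ along its core, in the product framing. Let $w$ be the filling $S^1\times D^2$ with zero flux. Then
\[
\langle v_\lambda,w\rangle=s,\qquad \|v_\lambda\|^2=\|w\|^2=t,\qquad
\langle v_\mu,v_\lambda\rangle=Z\big(S^2\times S^1,(\lambda-\mu)\circ\mathrm{pr}\big).
\]
The first equation uses \eqref{FlatWilson} for the 0-framed unknot. It implies $t>0$.

Any $\nu,\kappa\in\Lambda$ define a flux on $S^2\times S^2$ minus a ball, with boundary value $[\nu,\kappa]$. Pull it back along the map $S^2\times(S^1\times[0,1])\to S^2\times S^2$ that collapses the annulus onto the sphere with degree one. This gives a homotopy from $\nu\circ\mathrm{pr}$ to $(\nu\circ\mathrm{pr})\#(\pm[\nu,\kappa])$. By Lemma \ref{Basic}(ii), $Z(S^2\times S^1,\nu\circ\mathrm{pr})$ therefore vanishes unless $\nu\in R$.

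So the non-zero vectors $v_x$, for $x$ in a set of representatives of $G$, are orthogonal. Lemma \ref{Basic}(i) now gives
\[
|G|\leq\dim\Hs(T^2)\leq Z(T^3)<\infty,
\]
which proves (i) and (ii).

Suppose that $Z(T^3)=|G|$. Then the $v_x$ form an orthogonal basis, and so $w=\frac st\sum_xv_x$. Comparing norms gives $s/t=|G|^{-1/2}$, that is,
\[
w=|G|^{-1/2}\sum_{x\in G}v_x .
\]
Each surgery solid torus of $S^3_J$ is a copy of $w$. Replacing it by $v_x$ undoes the surgery and leaves a flux tube $x$ along the corresponding component of $J$. Hence
\[
Z(S^3_J,f_L)=s\,|G|^{-m/2}\sum_{x\in G^m}\omega(f_{L\cup J_x})=t\,Z_\omega(S^3_J,f_L).
\]
Evaluating on $T^3$ gives $t=1$. Every flux has the form $f_L\#\alpha$, so $Z=Z_\omega$ by Lemma \ref{Basic}(ii) and (M).
\end{proof}

\subsection{Comparison with the Traditional Formula}

\subsubsection{2-Cohomotopy}
Let $\A=S^2$ and $q(1)=e^{\pi\ii/K}$. Then $G$ is finite exactly when $K$ is rational. If $K=k/p$ in lowest terms with $k>0$, then $G=\Z/k$, and
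\[
Z_\omega(S^3_J,f_L)=k^{-\frac{m+1}{2}}\sum_{x\in(\Z/k)^m}\exp\Big(\tfrac{\pi\ii}{K}\sum_{a,c}\lnk(a,c)\,\lambda_a\lambda_c\Big).
\]
For integral $K$ this is \eqref{Traditional}. For $m=0$, dividing by the value of the empty link recovers the formula of \cite{SS25b}. The group $G$ is trivial exactly at the two angles found in \cite{FKS18}. The non-integral values of $K$ also give consistent theories, so it is rationality, and not integrality, that the axioms force.

\subsubsection{All $K$-matrices}
Let $\A$ be a wedge of $r$ copies of $S^2$, and let $K$ be a non-degenerate symmetric integer matrix. There is a unique pure state with $q(\lambda)=\exp(\pi\ii\,\lambda^TK^{-1}\lambda)$. Its anyon group is $\Z^r/K\Z^r$, and \eqref{Surgery} becomes \eqref{Traditional}.

Conversely, every non-degenerate finite form $(G,b)$ is the discriminant form of some $K$ \cite{Wa63}. Since $q^2$ is determined by $b$, the smallest extension for any $\A$ is given by \eqref{Traditional}, up to a sign for each oddly framed component of $L$.

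\section{Deriving Level Quantization in All Dimensions}\label{All}

In dimension three, the obstruction came from Whitehead products. In higher dimensions these need not generate $N_d$, even rationally, so a different argument is required. Put $n:=\lfloor d/2\rfloor$.

\subsection{Non-Vanishing on Highly Connected Configurations}

A global state can vanish on whole flux sectors, as $Z_\omega$ does on $S^2\times S^1$. The next statement says that enough sectors always survive.

\begin{proposition}\label{NonVanishing}
Let $d\geq4$, and let $Z$ be a global state with $Z(S^d)\neq0$. Then there exist
\begin{enumerate}
\item[\bf (i)] a simply connected $\A'$ of finite type with a rational equivalence $p:\A'\to\A$ that is bijective on $\pi_d$,
\item[\bf (ii)] a closed simply connected stably framed $d$-manifold $M$ with an $n$-connected map $f:M\to\A'$,
\end{enumerate}
such that $Z(M,p\circ f)\neq0$.
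\end{proposition}

The proof is given in \S\ref{Appendix}.

\subsection{Stable Moduli of Manifolds with Flux}

Let $n\geq2$. Define the tangential structure
\[
\theta:B:=\A\times \mathrm O/\mathrm O(2n)\longrightarrow B\mathrm O(2n)
\]
by projecting to the homotopy fiber of $B\mathrm O(2n)\to B\mathrm O$. A $\theta$-structure on a $2n$-manifold amounts to a flux and a stable framing. Since $\mathrm O/\mathrm O(2n)$ is $(2n-1)$-connected, its map to $B$ is $n$-connected whenever the flux is.

Let $\mathcal N_0$ be the moduli space of compact $2n$-manifolds with boundary $S^{2n-1}$ and with an $n$-connected $\theta$-structure. The boundary condition is that of the standard disc with zero flux. Repeatedly glue on $(S^{2n-1}\times[0,1])\#(S^n\times S^n)$, with zero flux and a stable framing that is admissible in the sense of \cite[Def.\ 1.2]{GRW17}. This gives maps $\mathcal N_0\to\mathcal N_1\to\cdots$, where $\mathcal N_g$ is the same kind of moduli space for the resulting boundary condition.

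\begin{proposition}[{\cite[Thm.\ 1.5]{GRW17}}]\label{GRW}
If $\mathcal N_0\neq\varnothing$, then the Pontrjagin-Thom map $\operatorname{hocolim}_g\mathcal N_g\to\Omega^\infty MT\theta$ is an isomorphism on integral homology.
\end{proposition}

The bundle classified by $\theta$ is stably trivial, so $\pi_jMT\theta$ is the framed bordism group $\Omega^{\mathrm{fr}}_{2n+j}(B)$. The map records the framed bordism class of the total space of a family, relative to a constant family. In particular, inserting $\alpha\in\pi_{2n+j}\A$ into the total space changes this class by the image of $\alpha$ in stable homotopy.

We can cap off every member of $\mathcal N_g$ by a disc with zero flux. The result is a closed spin manifold with flux.

\subsection{The Quantization Law for Levels}

\begin{theorem}\label{LevelTheorem}
For any $d\geq3$ and any pure state $\omega$ on $\R^d$, the following are equivalent:
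\begin{enumerate}
\item[\bf (i)] $\omega$ extends to a global state;
\item[\bf (ii)] $\omega$ is quantized;
\item[\bf (iii)] $\omega$ extends to a function on closed oriented $d$-manifolds with flux that satisfies {\rm(M)} and {\rm(P)} without spin structures.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i).

\smallskip\noindent
\textbf{(i) $\Rightarrow$ (ii).} For $d=3$ this is Thm.\ \ref{WilsonTheorem}(i) together with \eqref{QuantizedIffFinite}. So let $d\geq4$, and let $Z$ extend $\omega$.

Take $p$ and $(M,f)$ from Prop.\ \ref{NonVanishing}. The map $p$ identifies the groups $\pi_d$ and their subgroups $N_d$. Pulling back $Z$ along $p$, we may thus assume $\A'=\A$.

Let $\alpha\in N_d$. Rational stable homotopy is rational homology, so a non-zero multiple of $\alpha$ is stably trivial. We may replace $\alpha$ by this multiple, and must show that $\omega(\alpha)$ is a root of unity.

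\smallskip\noindent
\emph{The case $d=2n$.} After removing a disc, $(M,f)$ and $(M,f\#\alpha)$ are points of $\mathcal N_0$ with the same image in $\pi_0MT\theta$. By Prop.\ \ref{GRW} in degree $0$, they lie in the same component of $\mathcal N_g$ for all large $g$. Writing $M_g:=M\#g(S^n\times S^n)$, we get from Lemma \ref{Basic}(ii) that
\[
Z(M_g,f)=Z(M_g,f\#\alpha)=\omega(\alpha)Z(M_g,f).
\]
By Lemma \ref{Basic}(iii), we can choose a large $g$ with $Z(M_g,f)\neq0$. So $\omega(\alpha)=1$.

\smallskip\noindent
\emph{The case $d=2n+1$.} Choose a self-indexing Morse function on $M$, and let $Y$ be the level set at $n+\frac12$. Up to homotopy, $M$ arises from $Y$ by attaching cells of dimension at least $n+1$. So $Y$ is simply connected and $f|_Y$ is $n$-connected. It is also stably framed, so after removing a disc it defines a point of $\mathcal N_0$.

Deform $f$ to be zero on a small ball that meets $Y$ in a disc. Adding trivial tubes inside this ball embeds $Y_g:=Y\#g(S^n\times S^n)$ as a separating hypersurface of $M$. Hence $Z(M,f)$ is an inner product of two vectors in $\Hs(Y_g)$. Together with Lemma \ref{Basic}(i), this gives
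\begin{equation}\label{NonZeroSpace}
0<\dim\Hs(Y_g)<\infty\qquad\text{for all }g.
\end{equation}

Let $\Gamma_g$ be the fundamental group of $\mathcal N_g$ at the point given by $Y_g$. A loop is a family over $[0,1]$. After capping off, its total space is a spin bordism with flux from $Y_g$ to itself. Homotopic loops give equivalent bordisms, and concatenation corresponds to gluing. So $\Gamma_g$ acts linearly on $\Hs(Y_g)$.

Inserting $\alpha$ into the flux on $Y\times[0,1]$ defines an element $\ell_\alpha\in\Gamma_0$. By Lemma \ref{Basic}(ii), its image in $\Gamma_g$ acts as the scalar $\omega(\alpha)$. Its image in $\pi_1MT\theta$ is the stable class of $\alpha$, which is zero. By Prop.\ \ref{GRW} in degree $1$, $\ell_\alpha$ becomes a product of commutators in $\Gamma_g$ for some $g$. Taking determinants gives
\[
\omega(\alpha)^{\dim\Hs(Y_g)}=1,
\]
and \eqref{NonZeroSpace} shows that $\omega(\alpha)$ is a root of unity.

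\smallskip\noindent
\textbf{(ii) $\Rightarrow$ (iii).} The quotient $\pi_d\A/N_d$ is free abelian, so $N_d$ is a direct summand. Hence $\omega=\omega_1\omega_2$, where $\omega_1$ is trivial on $N_d$ and $\omega_2$ has finite order.

The character $\omega_1$ is the pullback of a character $\vartheta$ of $H_d(\A;\Z)$. It is extended by $Z(M,f):=\vartheta(f_\ast[M])$, whose matrices in (P) are positive of rank one. Since we can multiply extensions, we may now assume that $\omega$ has finite order.

Profinite completion of a simply connected space of finite type induces profinite completion of its homotopy groups \cite[\S6]{ArM69}\cite[\S3]{Su74}. So there is a map $\A\to\B$ such that $\omega$ is the pullback of a character of $\pi_d\B$, where $\B$ is simply connected and its homotopy groups are finite and vanish above degree $d$. We may assume $\A=\B$.

Let $\B'$ be the $(d-1)$-st Postnikov stage of $\B$. For a compact manifold $X$ with flux, let $\Lift(X)$ be the space of null-homotopies of the composite $X\to\B'$. Equivalently, it is the space of lifts of the flux to the homotopy fiber $K(\pi_d\B,d)$ of $\B\to\B'$. It is either empty or equivalent to $\mathrm{Map}(X,\Omega\B')$. So it has finitely many components, each with finite total homotopy.

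For a locally constant function $u$ on such a space $P$, put
\[
\int_P u:=\sum_{[h]\in\pi_0P}u(h)\prod_{i\geq1}|\pi_i(P,h)|^{(-1)^i}.
\]
By the long exact homotopy sequence, these integrals satisfy Fubini's theorem for fibrations (cf.\ \cite{Qu95}). A lift $h$ on a closed oriented $M$ has a class $c(h)\in H^d(M;\pi_d\B)$. Define
\[
Z(M,f):=\int_{h\in\Lift(M)}\omega\big(\langle c(h),[M]\rangle\big).
\]

This function satisfies (M). For $(S^d,\alpha)$, the space of lifts is non-empty and connected, because $\B'$ is simply connected and $\pi_d\B'=\pi_{d+1}\B'=0$. Its homotopy type does not depend on $\alpha$, and $\langle c(h),[S^d]\rangle=\alpha$. So $Z$ extends $\omega$.

For (P), choose a point $y$ in each component of $\Lift(Y)$. Choose also a null-homotopy of the corresponding map $Y\to K(\pi_d\B,d)$, which exists since $\dim Y<d$. For a filling $X$, each point $h$ of the homotopy fiber $\Lift(X)_y$ then has a relative class $c(h)\in H^d(X,Y;\pi_d\B)$. Put
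\[
\psi_X(y):=\int_{h\in\Lift(X)_y}\omega\big(\langle c(h),[X,Y]\rangle\big).
\]
The space $\Lift(\overline{X_i}\cup_YX_j)$ is the homotopy pullback of $\Lift(X_i)$ and $\Lift(X_j)$ over $\Lift(Y)$. Fubini's theorem gives
\[
Z(\overline{X_i}\cup_YX_j)=\int_{y\in\Lift(Y)}\overline{\psi_{X_i}(y)}\,\psi_{X_j}(y).
\]
This is a Gram matrix with positive weights, which proves (P).
\end{proof}

\subsection{Examples}

\subsubsection{Hypothesis H}
The C-field of 11D supergravity, quantized in 4-Cohomotopy, has $\A=S^4$. In degree $4$ we have $N_4=0$, so the magnetic charge admits every angle. In degree $7$ we have $N_7=\pi_7S^4\cong\Z\oplus\Z/12$, so a pure state of the electric charge extends exactly when it has finite order. The same holds for $S^{2k}$ in degrees $2k$ and $4k-1$, for every $k\geq2$.

\subsubsection{Higher Maxwell-Chern-Simons theories}
In spacetime dimension $2k+3$, the Gauss law $\mathrm dE_{2k+1}=(B_2)^{k+1}$ admits the flux quantization law $\A=\mathbb CP^k$. Here $N_{2k+1}=\pi_{2k+1}\mathbb CP^k\cong\Z$, so again exactly the roots of unity extend. For $k\geq2$ all Whitehead products in $\mathbb CP^k$ are torsion. This case therefore lies outside the commutator computations of \cite{SS25a,KSS26}.

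\section{Conclusion and Outlook}

Flux quantization determines the observables on flat space, and positivity decides which of their states exist on all closed manifolds. The answer has the same form in every dimension: closed fluxes carry continuous angles, while fluxes with non-linear Gauss laws carry rational levels. In dimension three, minimizing $Z(T^3)$ then fixes every amplitude on every closed spin manifold. No framing of the 3-manifold has to be chosen, and the surgery formula of abelian Chern-Simons theory is an output.

These results have three limits. The axioms (M) and (P) and the minimality condition are inputs, and we have not derived them from the dynamics of the 5D theory. We have proved uniqueness of a smallest extension only for $d=3$; the case of $S^4$ in dimension $7$ is the natural next one. Finally, Thm.\ \ref{WilsonTheorem} shows that simply connected laws give only abelian theories as smallest extensions. To obtain non-abelian Wilson loops in this way, one would need a non-trivial fundamental group or additional defects.

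\appendix
\section{Some Surgery Theory}\label{Appendix}

Here we prove Prop.\ \ref{NonVanishing}. We use the basic facts on framed surgery below the middle dimension, as in \cite[\S1]{Wa70}. Surgery on a given class may destroy the non-vanishing of $Z$. We show that surgery on a suitable multiple of the class does not.

\subsection{Surgery on a Multiple}

Fix a global state $Z$ and an integer $k$ with $2\leq k\leq d/2$. Call $(M,f)$ \emph{$k$-good} if $M$ is closed, simply connected and stably framed, $f:M\to\A$ is $(k-1)$-connected, and $Z(M,f)\neq0$. In this case the relative homotopy group $\pi_k(f)\cong H_k(\A,M)$ is a finitely generated abelian group.

\begin{lemma}\label{Multiple}
Let $(M,f)$ be $k$-good and let $\gamma\in\pi_k(f)$. Then for some $r\geq1$ there is a $k$-good $(M',f')$ with $\pi_k(f')\cong\pi_k(f)/\langle r\gamma\rangle$.
\end{lemma}
\begin{proof}
First consider the effect of a framed surgery on any class $\beta\in\pi_k(f)$. Up to homotopy, its trace arises from $M$ by attaching a $k$-cell along $\beta$. It also arises from the new manifold by attaching a cell of dimension $d-k+1>k$. So the new manifold is simply connected, its flux is $(k-1)$-connected, and its relative group is $\pi_k(f)/\langle\beta\rangle$.

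Connected sum with $S^k\times S^{d-k}$ is the case $\beta=0$. By Lemma \ref{Basic}(iii), we may therefore replace $M$ by a connected sum with several such copies, so that
\begin{equation}\label{Start}
Z\big(M\#(S^k\times S^{d-k}),f\big)\neq0 .
\end{equation}
It remains to find $r\geq1$ such that a framed surgery on $r\gamma$ gives a non-zero value of $Z$.

\smallskip\noindent
\emph{Two tubes.} Since $k-1<d/2$, the class $\gamma$ is represented by an embedded copy $U_1$ of $S^{k-1}\times D^{d-k+1}$ along which framed surgery is possible. After a homotopy, $f$ is zero on $U_1$ and the constant null-homotopy represents $\gamma$. Let $U_2$ be a standard copy in a small disjoint ball on which $f$ is zero.

Join the two copies along an arc. As $\A$ is simply connected, we can make $f$ zero on the resulting boundary connected sum $V=U_1\natural U_2\subset M$. Write $H_{k-1}(V)=\Z a_1\oplus\Z a_2$ for the classes of the two cores. Constant null-homotopies define a homomorphism $\pi_{k-1}(V)\to\pi_k(f)$. It factors through $H_{k-1}(V)$, with $a_1\mapsto\gamma$ and $a_2\mapsto0$.

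\smallskip\noindent
\emph{A handle slide.} The manifold $V$ is a ball with two $(k-1)$-handles attached along a trivial framed link. Sliding the second handle over the first along a standard band gives a trivial framed link again. This yields an orientation-preserving diffeomorphism $\phi$ of $V$ with
\[
\phi_\ast a_1=a_1,\qquad \phi_\ast a_2=a_2+a_1 .
\]

It may change the stable framing of $V$, by an element of $[V,\mathrm{SO}]=\pi_{k-1}(\mathrm{SO})^{\oplus2}$. We correct this using the twists $(x,y)\mapsto(x,\rho(x)y)$ of $U_1$ and $U_2$, where $\rho:S^{k-1}\to\mathrm{SO}(d-k+1)$ is trivial near the joining arc. These twists act trivially on homology. They realize every change of stable framing, because $\pi_{k-1}\mathrm{SO}(d-k+1)\to\pi_{k-1}\mathrm{SO}$ is onto. So we may assume that $\phi$ preserves the stable framing up to homotopy, and hence also the spin structure.

\smallskip\noindent
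\emph{Recurrence.} Shrink $U_2$ into the interior of $V$, and let $V'$ be the result of surgery on it, with zero flux. The embedding $\phi^r|_{U_2}$ admits framed surgery, and it represents $r\gamma$. The result of this surgery is
\[
M_r=(M\setminus\mathrm{int}\,V)\cup_{\phi^r}V' .
\]
Each $M_r$ is simply connected, so its spin structure is unique.

A spin lift of $\phi|_{\partial V}$ induces an invertible operator $\Phi$ on the finite-dimensional space $\Hs(\partial V)$. With $\xi$ the linear form given by $M\setminus\mathrm{int}\,V$, we have
\[
Z(M_r)=\xi\big(\Phi^r[V']\big).
\]
For $r=0$ this is non-zero by \eqref{Start}. By \eqref{Recurrence}, it is non-zero for some $r\geq1$.
\end{proof}

\subsection{Proof of Prop.\ \ref{NonVanishing}}

\begin{lemma}\label{FiniteIndex}
Suppose that a $k$-good $(M,f)$ exists. Then there is a simply connected $\A'$ of finite type with a rational equivalence $p:\A'\to\A$ that is bijective on $\pi_j$ for $j>k$. Moreover, there is a closed simply connected stably framed $M'$ with a $k$-connected map $f':M'\to\A'$ and $Z(M',p\circ f')\neq0$.
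\end{lemma}
\begin{proof}
Applying Lemma \ref{Multiple} to an element of infinite order lowers the rank of $\pi_k(f)$ by one. After finitely many steps we reach a $k$-good $(M',f'')$ for which $\Pi:=\pi_k(f'')$ is finite.

Take the Moore-Postnikov factorization $f''=p\circ f'$ in which $f':M'\to\A'$ is $k$-connected and $p$ has homotopy fiber $K(\Pi,k-1)$. The space $\A'$ is simply connected, because $M'$ is and $k\geq2$. The remaining claims follow from the long exact homotopy sequence of $p$ and the finiteness of $\Pi$.
\end{proof}

The sphere $S^d$ with zero flux is $2$-good. Apply Lemma \ref{FiniteIndex} successively for $k=2,\dots,n$, each time replacing $\A$ by $\A'$ and $Z$ by its pullback along $p$, which is again a global state. For $k<n$, the output of step $k$ is $(k+1)$-good. The composite of the maps $p$ is a rational equivalence, and it is bijective on $\pi_d$ since $d>n$. This proves Prop.\ \ref{NonVanishing}.\qed

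\begin{thebibliography}{CDMW23}

\bibitem[AM88]{AM88} G. Anderson, G. Moore, \emph{Rationality in conformal field theory}, Commun. Math. Phys. 117 (1988).

\bibitem[ArM69]{ArM69} M. Artin, B. Mazur, \emph{Etale Homotopy}, Lecture Notes in Math. 100, Springer (1969).

\bibitem[BM05]{BM05} D. Belov, G. Moore, \emph{Classification of abelian spin Chern-Simons theories}, arXiv:hep-th/0505235.

\bibitem[BHMV95]{BHMV95} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995).

\bibitem[CT23a]{CT23a} S. Chen, Y. Tanizaki, \emph{Solitonic symmetry beyond homotopy: Invertibility from bordism and noninvertibility from topological quantum field theory}, arXiv:2210.13780.

\bibitem[CT23b]{CT23b} S. Chen, Y. Tanizaki, \emph{Solitonic symmetry as non-invertible symmetry: cohomology theories with TQFT coefficients}, arXiv:2307.00939.

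\bibitem[CDMW23]{CDMW23} E. Colafranceschi, X. Dong, D. Marolf, Z. Wang, \emph{Algebras and Hilbert spaces from gravitational path integrals}, arXiv:2310.02189.

\bibitem[CS99]{CS99} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer (1999).

\bibitem[De99]{De99} F. Deloup, \emph{Linking forms, reciprocity for Gauss sums and invariants of 3-manifolds}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[DW90]{DW90} R. Dijkgraaf, E. Witten, \emph{Topological gauge theories and group cohomology}, Commun. Math. Phys. 129 (1990).

\bibitem[FH21]{FH21} D. Freed, M. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. 25 (2021).

\bibitem[FKS18]{FKS18} D. Freed, Z. Komargodski, N. Seiberg, \emph{The sum over topological sectors and $\theta$ in the 2+1-dimensional $\mathbb{CP}^1$ $\sigma$-model}, arXiv:1707.05448.

\bibitem[GRW17]{GRW17} S. Galatius, O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017), 127--204, arXiv:1601.00232.

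\bibitem[Ga26]{Ga26} D. Galviz, \emph{Equivalence of toral Chern-Simons and Reshetikhin-Turaev theories}, arXiv:2604.01982.

\bibitem[GH14]{GH14} R. Gelca, A. Hamilton, \emph{The topological quantum field theory of Riemann's theta functions}, arXiv:1406.4269.

\bibitem[HLS19]{HLS19} P.-S. Hsin, H. T. Lam, N. Seiberg, \emph{Comments on one-form global symmetries and their gauging in 3d and 4d}, SciPost Phys. 6 (2019), 039.

\bibitem[KSS26]{KSS26} S. Kallel, H. Sati, U. Schreiber, \emph{Higher-dimensional anyons via higher Cohomotopy}, arXiv:2601.03150.

\bibitem[Ka79]{Ka79} S. Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979).

\bibitem[Kr99]{Kr99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[MW26]{MW26} J. McNamara, Z. Wang, \emph{Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories}, arXiv:2607.01322.

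\bibitem[Mi58]{Mi58} J. Milnor, \emph{On simply connected 4-manifolds}, Symposium Internacional de Topolog\'ia Algebraica (1958).

\bibitem[MOO92]{MOO92} H. Murakami, T. Ohtsuki, M. Okada, \emph{Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992).

\bibitem[Qu95]{Qu95} F. Quinn, \emph{Lectures on axiomatic topological quantum field theory}, in: Geometry and Quantum Field Theory, IAS/Park City Math. Ser. 1 (1995).

\bibitem[RSP22]{RSP22} D. Reutter, C. Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem[SS24]{SS24} H. Sati, U. Schreiber, \emph{Cohomotopy, framed links, and abelian anyons}, arXiv:2408.11896.

\bibitem[SS25a]{SS25a} H. Sati, U. Schreiber, \emph{Fractional quantum Hall anyons via the algebraic topology of surplus flux quanta}, arXiv:2505.22144.

\bibitem[SS25b]{SS25b} H. Sati, U. Schreiber, \emph{Renormalization of Chern-Simons Wilson loops via proper flux quantization in Cohomotopy}, arXiv:2509.25336.

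\bibitem[Su74]{Su74} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).

\bibitem[Va88]{Va88} C. Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B 206 (1988).

\bibitem[Wk91]{Wk91} K. Walker, \emph{On Witten's 3-manifold invariants}, notes (1991).

\bibitem[Wa63]{Wa63} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963).

\bibitem[Wa70]{Wa70} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, Academic Press (1970).

\bibitem[Wh50]{Wh50} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. 52 (1950).

\bibitem[Wi89]{Wi89} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Commun. Math. Phys. 121 (1989).

\end{thebibliography}

\end{document}
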